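\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Quantum friction cannot be cancelled in anharmonic traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy put into a time-varying trap oscillates with the contracting time because different transition paths interfere. In a harmonic trap this interference can remove the quantum friction altogether. We prove that such a cancellation is exceptional. Among the isotropic traps $r^{\alpha}$ with $0<\alpha\le\infty$ in two or more dimensions, a thermal state has frictionless routes only when $\alpha=2$. For any other exponent, every nonconstant route of finite duration costs strictly more energy than the adiabatic process. The same holds in one dimension for all polynomial traps of degree four or higher, and for the infinite well within three quarters of a revival. The route may be fast, large and non-monotonic, provided that its acceleration has bounded variation. The proof keeps the transition paths of all orders.
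\end{abstract}

\maketitle

\section{Introduction}

An infinitely slow change of a trap preserves the populations of its levels. At a finite rate the cloud is left breathing, and the additional energy that this costs is known as quantum friction\cite{friction}. Chang and Hong\cite{ch} found that, for a linear contraction, this energy oscillates with the contracting time. They traced the oscillation to the interference of transition paths, likened it to the Ruderman-Kittel-Kasuya-Yosida (RKKY) coupling, and argued from the harmonic trap and the infinite well that the resulting friction is general. The mean and oscillating parts were later calculated for slow ramps in adiabatic perturbation theory\cite{csd}.

Interference can also be destructive, so the generality of friction cannot be decided from one family of ramps. The harmonic trap has routes of finite duration that are exactly frictionless at every temperature\cite{salamon,chen}, and zeros of the extra work have been studied in linear response\cite{acconcia}. For other traps, the known exact shortcuts add an auxiliary potential or a momentum-dependent term\cite{box,djd}, while changes of the trap alone have been optimized for weak anharmonicity\cite{lu}. It is known that a box without the auxiliary potential has no shortcut built from scaling solutions or the associated invariants\cite{box,review}. This excludes one construction, and leaves open the routes that excite the cloud and later undo the excitation. Such routes do exist for a single state, which a moving wall can steer exactly near eigenstates\cite{beauchard} and approximately anywhere\cite{blp}.

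Here we settle the question for thermal states in the standard families of traps. Apart from the harmonic case, no route is frictionless. To our knowledge this is the first such statement that assumes neither an ansatz for the dynamics nor slow or weak driving. One restriction remains for the one-dimensional infinite well, where the duration is limited.

In Section II we define the energy input, state the result, and reduce it to two properties of the transition paths. Section III verifies them for infinite wells. Section IV treats the smooth anharmonic traps, and Section V discusses the scope of the result. Appendix A proves that the two properties exclude a frictionless route. Appendix B supplies the semiclassical estimates.

\section{General route}
\subsection{Energy input}

We set $\hbar=2m=1$ and consider, in $d$ dimensions,
\begin{align}
H(t)=p^{2}+b^{-2}V(x/b),\qquad H_{0}=p^{2}+V(x).
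\end{align}
A \emph{route} is a function $b(t)>0$ that equals $1$ for $t\le0$ and $b_{f}$ for $t\ge t_{f}$. We require $\dot b$ to be absolutely continuous on the whole time axis and $\ddot b$ to have bounded variation. Jumps in the acceleration are allowed, and so is $b_{f}=1$.

Let $U$ be the propagator from $0$ to $t_{f}$, followed by the dilation that restores the original length scale. The adiabatic process divides each level by $b_{f}^{2}$. The extra energy input for an initial state $\rho$ is therefore
\begin{align}
W=b_{f}^{-2}\,\Tr\big[\rho\,(U^{\dagger}H_{0}U-H_{0})\big].
\end{align}
We take $\rho$ to be a strictly decreasing function of $H_{0}$ with finite energy. This covers a particle at any positive temperature, as well as the one-body density matrix of an ideal Bose or Fermi gas in the grand canonical ensemble.

Such a $\rho$ is a sum, with positive coefficients, of the projectors $\Pi_{k}$ onto the $k$ lowest eigenspaces. By the variational principle $\Tr(U\Pi_{k}U^{\dagger}H_{0})\ge\Tr(\Pi_{k}H_{0})$, with equality only if $U\Pi_{k}U^{\dagger}=\Pi_{k}$. This gives the minimal work principle\cite{an} together with its case of equality,
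\begin{align}
W\ge0,\qquad W=0\iff[U,H_{0}]=0.\label{eq:comm}
\end{align}
In one dimension, or in one angular-momentum sector of a central trap, a frictionless route thus returns every eigenfunction to itself up to a phase.

The standard substitution\cite{bk}
\begin{align}
\psi_{\rm lab}=b^{-d/2}e^{i\dot bx^{2}/4b}\,\psi(\tau,x/b),\qquad\tau=\int_{0}^{t}\frac{dt'}{b^{2}},
\end{align}
turns the Schr\"odinger equation into
\begin{align}
i\partial_{\tau}\psi=\big[H_{0}-w(\tau)x^{2}\big]\psi,\qquad w=-b^{3}\ddot b/4.\label{eq:co}
\end{align}
The function $w$ has bounded variation and vanishes outside $[0,s]$, where $s=\tau(t_{f})$. It is identically zero only for the constant route. To first order in $w$, the amplitude from level $m$ to level $n$ is $i\langle n|x^{2}|m\rangle\hat w(E_{n}-E_{m})$, where
\begin{align}
\hat w(\Omega)=\int w(\tau)e^{i\Omega\tau}d\tau.
\end{align}

The linear ramp of Ref.~\cite{ch} has velocity jumps at both ends, but can be treated directly. For it, $\hat w=-\dot b\,(1-b_{f}e^{i\Omega t_{f}/b_{f}})/4$, which shows the oscillation with period $2\pi b_{f}/\Omega$. The exact propagator is
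\begin{align}
U=e^{ib_{f}\dot bx^{2}/4}\,e^{-iH_{0}t_{f}/b_{f}}\,e^{-i\dot bx^{2}/4}.
\end{align}
If $U$ preserved a real eigenfunction $\varphi$ up to a phase, then $e^{-i\dot bx^{2}/4}\varphi$ and $e^{-ib_{f}\dot bx^{2}/4}\varphi$ would have equal energies. This means $\dot b^{2}\langle x^{2}\rangle=b_{f}^{2}\dot b^{2}\langle x^{2}\rangle$. Hence a linear ramp is not frictionless in any trap.

For $V=x^{2}$, other routes are. One chooses a smooth function $\varrho(t)$ that goes from $1$ to $b_{f}$ slowly enough for $b^{-4}=\varrho^{-4}-\ddot\varrho/4\varrho$ to be positive, and the resulting route has $W=0$\cite{chen}. Our main result is that this has no counterpart in the following traps.

\medskip
\noindent\emph{Every nonconstant route has $W>0$ in}

\noindent\emph{(a) the spherical infinite well with $d\ge2$, and the one-dimensional well with one moving wall if $s$ is less than three quarters of its revival time;}

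\noindent\emph{(b) the trap $|x|^{\alpha}$ with $2<\alpha<\infty$ and $d\ge2$, and every confining polynomial of degree at least four with $d=1$;}

\noindent\emph{(c) the trap $|x|^{\alpha}$ with $0<\alpha<2$ and $d\ge1$.}

\subsection{Interference between transition paths}

In an anharmonic trap the first-order amplitudes test $\hat w$ at many frequencies. That alone proves nothing about $W$, since paths through intermediate levels could cancel the direct one. We now formulate what is needed to exclude this in cases (a) and (b).

Fix an interval $J=[\tau_{-},\tau_{+}]$ with $[0,s]$ in its interior. Let $X$ be the Banach space of complex functions supported in $J$ with finite norm
\begin{align}
\|v\|_{X}=\sup|v|+\sup_{\tau,\Omega}\Big|\Omega\int_{\tau_{-}}^{\tau}v(\tau')e^{i\Omega\tau'}d\tau'\Big|.\label{eq:X}
\end{align}
An integration by parts shows that $w\in X$. For small real $h$, the delayed function $w_{h}(\tau)=w(\tau-h)$ has the same norm, and it is frictionless if $w$ is. We write $\langle\Omega\rangle=1+|\Omega|$ and $|v|_{\mu}=\sup\langle\Omega\rangle^{\mu}|\hat v(\Omega)|$. The letters $c$ and $C$ denote positive constants that may depend on the trap and the route, but not on the levels considered.

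The two properties concern a set $\mathcal F$ of positive frequencies.

\emph{Sampling.} For each $\mu\ge0$ there are $C$ and $\Omega_{0}$ such that all real $v\in X$ obey
\begin{align}
|v|_{\mu}\le C\sup_{\Omega\in\mathcal F\cup[0,\Omega_{0}]}\langle\Omega\rangle^{\mu}|\hat v(\Omega)|.\label{eq:S}
\end{align}
This holds whenever $\mathcal F$ is unbounded and its gaps tend to zero at high frequency, as shown in Appendix A.

\emph{Weak indirect paths.} There is $0<\delta\le1$ such that, for each large $\Omega\in\mathcal F$, some holomorphic function $\Phi_{\Omega}$ on the ball $\|v\|_{X}<\|w\|_{X}+2$ satisfies
\begin{align}
|\Phi_{\Omega}(v)|&\le C\Omega^{-1-\delta},\label{eq:P1}\\
|\hat w_{h}(\Omega)-\Phi_{\Omega}(w_{h})|&\le\exp(-\Omega^{1+\delta})\label{eq:P2}
\end{align}
for all real $h$ in a fixed neighborhood of zero.

Here $\Phi_{\Omega}$ collects the corrections to the direct path, and Eq.~(\ref{eq:P2}) expresses their cancellation against it. Appendix A proves that \emph{these two properties make $w$ analytic on the real axis}. Since $w$ vanishes for $\tau<0$, it then vanishes everywhere. It therefore suffices to assume $W=0$ and verify Eqs.~(\ref{eq:S})--(\ref{eq:P2}).

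\section{Infinite well}
\subsection{Transition amplitudes}

Let the well have radius $\pi$. For angular momentum $\ell$, the radial operator is $H=p^{2}+(\nu^{2}-1/4)/x^{2}$ on $(0,\pi)$ with $\nu=\ell+d/2-1$. The one-dimensional well with a fixed wall at the origin is the case $\nu=1/2$. The levels are $E_{m}=(z_{m}/\pi)^{2}$, where $z_{m}$ is the $m$th positive zero of the Bessel function $J_{\nu}$. Standard Bessel integrals\cite{watson} give
\begin{align}
|\langle l|x^{2}|m\rangle|&=\frac{8\sqrt{E_{l}E_{m}}}{(E_{l}-E_{m})^{2}}\qquad(l\ne m),\\
\langle m|x^{2}|m\rangle&=\frac{\pi^{2}}{3}+\frac{2(\nu^{2}-1)}{3E_{m}}.
\end{align}

We use large $m$ with $1/2\le\nu\le3(2m+\nu)^{3/4}$, and $n=m+1$ or $m+2$. Then $\Omega=E_{n}-E_{m}$ is of order $m$. The zeros of $J_{\nu}$ are at least $\pi$ apart, so $E_{m}$ and $E_{n}$ are separated from each other and from all other levels by at least $c\Omega$. Put $B=x^{2}-\langle m|x^{2}|m\rangle$, which changes only the overall phase in Eq.~(\ref{eq:co}). This operator is bounded by $\pi^{2}$ and has
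\begin{align}
B_{mm}=0,\qquad|B_{nn}|\le C/\Omega,\qquad|B_{nm}|\ge c.
\end{align}

For complex $v\in X$, the amplitude from $m$ to $n$ is the Dyson series generated by $D(\tau)=v(\tau)e^{iH\tau}Be^{-iH\tau}$. The series converges and is holomorphic in $v$. By Eq.~(\ref{eq:X}), the integral of $D|m\rangle$ or of $\langle n|D$ over any interval has norm $O(1/\Omega)$. In a term of order $r\ge3$ we carry out the earliest and the latest time integrations first. What remains is at most $C^{r}/(r-2)!$, so all these terms together are $O(\Omega^{-2})$.

At second order, the intermediate level $l=m$ gives zero and $l=n$ gives $O(\Omega^{-2})$. For any other $l$, put $\Omega_{1}=E_{l}-E_{m}$ and $\Omega_{2}=E_{n}-E_{l}$. We insert the Fourier transform of the step function that orders the two times, cut off at the length of $J$. Since $|\hat v(\xi)|\le C/\langle\xi\rangle$, the double time integral is bounded by
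\begin{align}
C\int\frac{d\xi}{\langle\xi\rangle\langle\xi+\Omega_{1}\rangle\langle\xi-\Omega_{2}\rangle}\le C\,\frac{\ln\Omega}{\Omega^{2}}.
\end{align}
The last step uses that $0$, $-\Omega_{1}$ and $\Omega_{2}$ are at least $c\Omega$ apart. The sum over $l$ is harmless because $\sum_{l}|B_{nl}B_{lm}|\le\pi^{4}$.

The exact amplitude is therefore
\begin{align}
iB_{nm}\big[\hat v(\Omega)-\Phi_{\Omega}(v)\big],\qquad\Phi_{\Omega}=O(\Omega^{-2}\ln\Omega).
\end{align}
It vanishes at $v=w_{h}$ when the route is frictionless. This proves Eqs.~(\ref{eq:P1}) and (\ref{eq:P2}) with $\delta=1/2$.

\subsection{Transition frequencies}

For $d\ge2$ we take $n=m+1$ and vary the angular momentum. In our range of $\nu$, Debye's asymptotic form of $J_{\nu}$\cite{olver} gives
\begin{align*}
\sqrt{z_{m}^{2}-\nu^{2}}-\nu\arccos\frac{\nu}{z_{m}}=\Big(m-\frac14\Big)\pi+O\Big(\frac1m\Big),
\end{align*}
or, after expansion,
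\begin{align}
z_{m}+\frac{\nu^{2}}{2z_{m}}+\frac{\nu^{4}}{24z_{m}^{3}}=\Big(m+\frac{\nu}{2}-\frac14\Big)\pi+o(1).
\end{align}
Sturm comparison for $\sqrt{z}J_{\nu}(z)$ gives the spacing
\begin{align}
z_{m+1}-z_{m}=\pi\Big(1+\frac{\nu^{2}}{2z_{m}^{2}}+\frac{3\nu^{4}}{8z_{m}^{4}}\Big)+o\Big(\frac1m\Big).
\end{align}
With $K=2m+\nu$, these combine into
\begin{align}
\Omega=K+\frac12+\frac{16\nu^{4}}{3\pi^{4}K^{3}}+o(1),
\end{align}
uniformly in $\nu$. Keep $K$ fixed and raise $\nu$ in steps of two up to $3K^{3/4}$. The third term then moves from $o(1)$ to more than $4$ in steps of size $o(1)$. Since $K$ itself can be raised in steps of two, the gaps of $\mathcal F$ tend to zero. Equation (\ref{eq:S}) follows for every duration.

For $d=1$ we have $E_{m}=m^{2}$, and the revival time is $2\pi$. The choices $n=m+1$ and $m+2$ produce all large odd integers and all large multiples of four. If $s<3\pi/2$, we can take $J$ shorter than $3\pi/2$. Extend $v$ with period $2\pi$ and split it as $v_{1}+v_{2}$, where $v_{2}$ contains the frequencies congruent to $2$ modulo $4$. Then $v_{2}(\tau+\pi/2)=-v_{2}(\tau)$.

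For each $\tau\in J$, one of the points $\tau+j\pi/2$ with $j=1,2,3$ lies in the open gap where $v=0$. For this $j$,
\begin{align}
v(\tau)=v_{1}(\tau)-(-1)^{j}v_{1}(\tau+j\pi/2).
\end{align}
A smooth partition of unity combines these local formulae. Its Fourier transform gives, for any fixed $r$,
\begin{align}
|\hat v(\Omega)|\le C_{r}\sum_{k\not\equiv2\ ({\rm mod}\ 4)}\langle\Omega-k\rangle^{-r}|\hat v(k)|.
\end{align}
This implies Eq.~(\ref{eq:S}) and completes case (a).

\section{Anharmonic traps}
\subsection{Steeper than harmonic}

We work with a sequence of one-dimensional operators $H=p^{2}+V(x)$, each with a selected level $E$ and real eigenfunction $\varphi$. For a polynomial of degree $\alpha\ge4$, we choose the unit of length so that the leading coefficient is one, let $E$ run through the spectrum, and put $a=E^{1/\alpha}$. For the central trap we take the radial potential $V=x^{\alpha}+a^{\alpha+2}/x^{2}$ with $a^{\alpha+2}=\nu^{2}-1/4$, let $\nu$ increase, and select the level closest to $3a^{\alpha}$.

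As $a\to\infty$, the function $V(ay)/a^{\alpha}$ tends to $y^{\alpha}$ or $y^{\alpha}+y^{-2}$, and the classical orbit at energy $E$ has two simple turning points. Its angular frequency $\omega$ and the large semiclassical parameter $N$ obey
\begin{align}
\omega\asymp a^{\alpha/2-1},\qquad E\asymp a^{2}\omega^{2},\qquad N=a^{2}\omega.
\end{align}
By the Bohr-Sommerfeld rule\cite{olver}, the levels near $E$ have spacings of order $\omega$. For a polynomial, $d\omega/dE=O(\omega/E)$, so successive values of $\omega$ differ by $O(a^{-2})$. For the central trap, $\omega=c\nu^{(\alpha-2)/(\alpha+2)}+o(1)$. In both cases the set $\mathcal F=\{k\omega\}$, for any fixed integer $k\ge1$, has gaps tending to zero. Equation (\ref{eq:S}) therefore holds.

The matrix elements of $x^{2}$ now grow as $a^{2}$, and the Dyson series cannot be estimated directly. We first remove the large part by a change of coordinate and phase that follows the classical energy shell. A related transformation was used to design shortcuts in Ref.~\cite{jdps}.

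Parametrize the orbit by its angle $\theta$, with $x(\theta)$ even and momentum $P=\omega x'(\theta)/2$. Thus $P^{2}=E-V$ and $\omega\partial_{\theta}=2P\partial_{x}$. A \emph{symbol} is a $2\pi$-periodic function $S(\theta)$ that is analytic in a strip of $a$-independent width. Its size $|S|$ is its supremum in that strip, which we may narrow finitely many times. Because the turning points are simple, $x$ is an analytic function of $\cos\theta$ with nonvanishing derivative. Every symbol can therefore be written uniquely as
\begin{align}
S=A_{0}(x)+A_{1}(x)P,
\end{align}
where $A_{0}$ and $a\omega A_{1}$ are analytic and $O(|S|)$ within a distance $ca$ of the classically allowed interval. We fix a real interval $I$ inside this region that extends a distance of order $a$ beyond both turning points. After cutting the coefficients off smoothly outside $I$, we define
\begin{align}
\Op(S)=A_{0}+\tfrac12\{A_{1},p\}.
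\end{align}

Let $B$ be $x^{2}$ minus its average over the orbit, and write $B=\sum_{k\ne0}B_{k}e^{ik\theta}$. The function $B/a^{2}$ has a nonconstant limit, so we can fix $k\ge1$ with $|B_{k}|\ge ca^{2}$ for all large $a$.

For a time-dependent symbol $S=u-Pf$, with $u$ and $f$ cut off as above, define
\begin{align}
(\mathcal T\chi)(x+f)=\kappa^{1/2}e^{iu}\chi(x),\qquad\kappa=\frac{1}{1+f_{x}}.
\end{align}
This map is unitary when $S$ is real and $f_{x}$ is small. Direct differentiation gives
\begin{align}
\mathcal T^{-1}(H-E)\mathcal T&=\tfrac12\{\kappa^{2},H-E\}+\Op(G),\label{eq:THT}\\
\notag G&=\kappa^{2}(P+u_{x})^{2}+V(x+f)-E\\
&\quad+\tfrac12\kappa\kappa_{xx}+\tfrac34\kappa_{x}^{2}.
\end{align}
With $\psi=\mathcal T\chi$, the equation $i\partial_{\tau}\psi=(H-E-vB)\psi$ becomes $i\partial_{\tau}\chi=(H-E+R)\chi$, where
\begin{align}
R&=\tfrac12\{\kappa^{2}-1,H-E\}+\Op(F),\label{eq:R}\\
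F&=G-vB(x+f)-\kappa f_{\tau}(P+u_{x})+u_{\tau}.
\end{align}
Here $P^{2}$ is read as $E-V$. Outside $I$, the coefficients of $\Op(G)$ and $\Op(F)$ are those given by the same formulae. All right-hand sides remain meaningful for complex $v$ and $S$.

Suppose that
\begin{align}
S=O(a^{2}/\omega),\qquad S_{\tau}=O(a^{2}),\qquad v=O(1).\label{eq:size}
\end{align}
Then $f=O(a/\omega^{2})$ and $f_{x}=O(\omega^{-2})$, while $u_{x}$ and $f_{\tau}$ are $O(a/\omega)$. We also have $P=O(a\omega)$ and $V''=O(\omega^{2})$. A Taylor expansion, with $2PP_{x}=-V'$, yields
\begin{align}
G&=\omega S_{\theta}+O(a^{2}/\omega^{2}),\label{eq:G}\\
F&=S_{\tau}+\omega S_{\theta}-vB+Z,\qquad Z=O(a^{2}/\omega^{2}).
\end{align}
The remainder $Z$ is holomorphic in $(S,S_{\tau},v)$.

The linear part of $F$ vanishes for
\begin{align}
S^{(0)}=\sum_{j\ne0}B_{j}e^{ij(\theta-\omega\tau)}\int_{\tau_{-}}^{\tau}v(\tau')e^{ij\omega\tau'}d\tau'.\label{eq:S0}
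\end{align}
By Eq.~(\ref{eq:X}), this symbol satisfies Eq.~(\ref{eq:size}) uniformly on bounded sets of $X$. We improve it by iteration,
\begin{align*}
S^{(j+1)}=S^{(j)}-\int_{\tau_{-}}^{\tau}F^{(j)}\big(\tau',\theta-\omega(\tau-\tau')\big)d\tau',
\end{align*}
where $F^{(j)}$ is evaluated at $S^{(j)}$. Then $F^{(j+1)}=Z^{(j+1)}-Z^{(j)}$.

If $F^{(j)}=O(a^{2}\omega^{-2-j})$, the step changes $S$ and $S_{\tau}$ by a fraction $O(\omega^{-1-j})$ of the scales in Eq.~(\ref{eq:size}). Cauchy's estimate for $Z$ then gives $F^{(j+1)}=O(a^{2}\omega^{-3-j})$. Since $a$ is comparable to a power of $\omega$, a fixed number of steps produces a symbol $S$, holomorphic in $v$, with
\begin{align}
F=O(1/\omega),\qquad S-S^{(0)}=O(a^{2}/\omega^{2}).\label{eq:small}
\end{align}

The remaining perturbation is weak. Let $\Pi$ project onto the window $|E_{m}-E|\le\epsilon E$ for a small fixed $\epsilon$, and solve
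\begin{align}
i\partial_{\tau}\chi=(H-E+\Pi R\Pi)\chi,\qquad\chi(\tau_{-})=\varphi.\label{eq:trunc}
\end{align}
This finite system depends holomorphically on $v$. Appendix B shows that, uniformly for $\tau\in J$ and bounded $\|v\|_{X}$,
\begin{align}
|\langle m|\chi-\varphi\rangle|&\le C\omega^{-1}e^{-c|E_{m}-E|/\omega},\label{eq:loc}\\
\|(1-\Pi)R\chi\|&\le e^{-cN}.\label{eq:res}
\end{align}
It also shows that any two symbols satisfy
\begin{align}
\notag\langle\Op(S_{1})\varphi|\Op(S_{2})\varphi\rangle&=\int_{0}^{2\pi}S_{1}^{*}S_{2}\,\frac{d\theta}{2\pi}\\
&\quad+O(|S_{1}||S_{2}|/N).\label{eq:prod}
\end{align}

We now measure the breathing at the final time. With $\eta=\Op(e^{ik\theta})\varphi$, define at $\tau=\tau_{+}$ the holomorphic function
\begin{align}
\Psi(v)=\langle\eta|\,\tfrac12\{\kappa^{2},H-E\}+\Op(G)\,|\chi\rangle.
\end{align}
By Eq.~(\ref{eq:loc}) and $\kappa^{2}-1=O(\omega^{-2})$, the anticommutator contributes $O(1)$. The operator $\Op(G)$ has norm $O(a^{2})$ on each level of the window, so replacing $\chi$ by $\varphi$ in the second term costs $O(a^{2}/\omega)$. Equations (\ref{eq:G}), (\ref{eq:S0}), (\ref{eq:small}) and (\ref{eq:prod}) evaluate the rest. The outcome is
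\begin{align}
\Psi(v)&=ik\omega B_{k}e^{-ik\omega\tau_{+}}\big[\hat v(k\omega)-\Phi_{k\omega}(v)\big],\\
|\Phi_{k\omega}|&\le C\,\frac{1+a^{2}/\omega}{a^{2}\omega}=\frac{C}{\omega}\Big(\frac1{a^{2}}+\frac1\omega\Big).
\end{align}
This is Eq.~(\ref{eq:P1}) for any $\delta<\min\{1,4/(\alpha-2)\}$.

Finally let $v=w_{h}$, and let $\psi$ be the exact solution that starts from $\varphi$. The exact evolution is unitary, so Eq.~(\ref{eq:res}) and Duhamel's formula give $\|\chi-\mathcal T^{-1}\psi\|\le Ce^{-cN}$. For a frictionless route, $(H-E)\psi(\tau_{+})=0$. Hence, by Eq.~(\ref{eq:THT}),
\begin{align}
\Psi(w_{h})=\big\langle\mathcal T^{-1}(H-E)\mathcal T\eta\,\big|\,\chi-\mathcal T^{-1}\psi\big\rangle.
\end{align}
The first vector is bounded by a power of $a$, so $\Psi(w_{h})$ is exponentially small in $N$. Since $N/\omega^{1+\delta}\to\infty$, Eq.~(\ref{eq:P2}) follows. This completes case (b).

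\subsection{Shallower than harmonic}

For $0<\alpha<2$ a fast particle is hardly deflected during the route. We use it as a probe, as in high-velocity inverse scattering\cite{ew}. In the laboratory frame $H(t)=p^{2}+\lambda(t)|x|^{\alpha}$ with $\lambda=b^{-2-\alpha}$. Fix a real $t_{0}$ and a unit vector $\mathbf e$. Start from a Gaussian packet of unit width, with momentum $q\mathbf e$ and position $-2qt_{0}\mathbf e$, and let $q\to\infty$.

The energy $\mathcal E(t)$ obeys $\dot{\mathcal E}=\dot\lambda\langle|x|^{\alpha}\rangle$, so $|\dot{\mathcal E}|\le|\dot\lambda/\lambda|\mathcal E$. Thus $\|p\psi\|$ and $\|x\psi\|$ are $O(q)$ throughout. It follows that $\langle|x|^{\alpha}\rangle=O(q^{\alpha})$, and that both $\mathcal E$ and $\langle p^{2}\rangle$ equal $q^{2}+O(q^{\alpha})$. For a frictionless route, Eq.~(\ref{eq:comm}) requires $\mathcal E(t_{f})=\mathcal E(0)/b_{f}^{2}$ in every state. This already forces $b_{f}=1$.

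Split $|x|^{\alpha}=V_{1}+V_{2}$ with $V_{1}=\max\{|x|^{\alpha},\epsilon\}$. Then $|V_{2}|\le\epsilon$ and $|\nabla V_{1}|\le C_{\epsilon}+\epsilon|x|$. In Ehrenfest's equation we move the derivative of $V_{2}$ onto the density and obtain
\begin{align*}
\Big|\frac{d\langle p\rangle}{dt}\Big|\le\lambda\big(C_{\epsilon}+\epsilon\|x\psi\|+2\epsilon\|p\psi\|\big).
\end{align*}
As $\epsilon$ is arbitrary, $\langle p\rangle=q\mathbf e+o(q)$. Together with the value of $\langle p^{2}\rangle$, this gives $\|(p-q\mathbf e)\psi\|=o(q)$. Integration in time then gives $\|[x-2q(t-t_{0})\mathbf e]\psi\|=o(q)$.

We divide $\mathcal E(t_{f})-\mathcal E(0)=0$ by $(2q)^{\alpha}$ and pass to the limit:
\begin{align}
\int\dot\lambda(t)\,|t-t_{0}|^{\alpha}dt=0\qquad\text{for all }t_{0}.
\end{align}
Away from the origin, the Fourier transform of $|t|^{\alpha}$ is a nonzero multiple of $|\Omega|^{-1-\alpha}$. Since $\dot\lambda$ has compact support, it must vanish. This completes case (c).

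\section{Discussions and Conclusions}

Table~\ref{tb} collects the results. They set a limit on the RKKY analogy of Ref.~\cite{ch}. An oscillation governed by one period, like the RKKY coupling, can have nodes. The harmonic trap has one breathing frequency, and its frictionless routes are such nodes. In the steeper traps the frequencies become dense at high energy. The energy input may still oscillate with the contracting time, but no shaping of the route brings it down to the adiabatic value.

\begin{table}[tbp]
\begin{tabular}{|c|c|c|}
\hline
Trap & Dimension & Frictionless route\\
\hline\hline
$|x|^{\alpha}$, $0<\alpha<2$ & $d\ge1$ & none\\
$|x|^{2}$ & $d\ge1$ & exists\cite{salamon,chen}\\
$|x|^{\alpha}$, $2<\alpha<\infty$ & $d\ge2$ & none\\
Polynomial, degree $\ge4$ & $d=1$ & none\\
Spherical well & $d\ge2$ & none\\
Infinite well, $s<3\pi/2$ & $d=1$ & none\\
\hline
\end{tabular}
\caption{Nonconstant routes with $W=0$ at positive temperature.}
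\label{tb}
\end{table}

For the one-dimensional well, our condition reads $\int_{0}^{t_{f}}E_{1}(t)\,dt<(3/4)\,2\pi\hbar$ in ordinary units, where $E_{1}(t)$ is the instantaneous ground-state energy. This is a mild restriction in practice, since the revival time of $^{87}$Rb in a $50\,\mu$m box is about four seconds. The fraction $3/4$ is sharp for the sampling property. If $\zeta$ is a narrow bump, the Fourier transform of $\sum_{j=0}^{3}(-1)^{j}\zeta(\tau-j\pi/2)$ vanishes at every difference of two squares. We have not decided whether a longer route can be exactly frictionless in this well.

The result excludes exact cancellation and gives no lower bound on $W$, which tends to zero for slow routes. It relies on arbitrarily high levels being occupied, and so does not conflict with the control of single states\cite{beauchard,blp}. We have not treated interactions, velocity jumps other than those of a single linear ramp, or one-dimensional powers $\alpha>2$ that are not even integers.

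In conclusion, the generality of quantum friction extends from linear ramps to arbitrary routes of the stated regularity. Among isotropic power-law traps in two or more dimensions, only the harmonic one admits an exact shortcut for a thermal state by a change of size alone. In all the others, some additional control, such as the auxiliary potential of Refs.~\cite{box,djd}, is necessary.

\appendix
\section{Analyticity of a Frictionless Route}

We begin with Eq.~(\ref{eq:S}) for a set whose gaps tend to zero. Since $v$ is supported in $J$, the derivative $\hat v'$ is the convolution of $\hat v$ with a fixed Schwartz function. For the bounded weight $g=\min\{\langle\Omega\rangle,\Lambda\}^{\mu}$, this gives $\sup g|\hat v'|\le C\sup g|\hat v|$ uniformly in $\Lambda$. Choose $\Omega_{0}$ so that every positive frequency is within $\epsilon$ of $\mathcal F\cup[0,\Omega_{0}]$. As $|\hat v|$ is even for real $v$,
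\begin{align*}
\sup g|\hat v|\le C\sup_{\mathcal F\cup[0,\Omega_{0}]}g|\hat v|+C\epsilon\sup g|\hat v|.
\end{align*}
We absorb the last term and let $\Lambda\to\infty$.

Now assume Eqs.~(\ref{eq:S})--(\ref{eq:P2}). The idea of deriving analyticity in time from a high-frequency estimate and an analytic nonlinearity is due to Hale and Raugel\cite{hr}, and was developed for unique continuation by Laurent and Loyola\cite{ll}. We apply it to the route itself and give the full argument.

For $\gamma>0$ we have $\int\langle\xi\rangle^{-1-\gamma}\langle\Omega-\xi\rangle^{-1}d\xi\le C/\langle\Omega\rangle$. Fourier inversion therefore gives
\begin{align}
\|v\|_{X}\le C_{\gamma}|v|_{1+\gamma}.\label{eq:emb}
\end{align}
Setting $h=0$ in Eq.~(\ref{eq:P2}) and using Eqs.~(\ref{eq:S}) and (\ref{eq:P1}) shows that $|w|_{1+\delta}<\infty$.

Suppose $|w|_{1+\mu}<\infty$, and take a noninteger $\gamma$ with $0<\gamma<\mu$. By Eq.~(\ref{eq:emb}), the curve $h\mapsto w_{h}$ is of H\"older class $C^{\gamma}$ in $X$. Cauchy's estimates then bound the $C^{\gamma}$ norm of $h\mapsto\Phi_{\Omega}(w_{h})$ by $C\Omega^{-1-\delta}$. Apply to Eq.~(\ref{eq:P2}) a finite difference in $h$ of order $\lceil\gamma\rceil$ and step $\pi/\Omega$. Since $\hat w_{h}=e^{i\Omega h}\hat w$, the result is $|\hat w(\Omega)|\le C\Omega^{-1-\delta-\gamma}$ on $\mathcal F$. Sampling gives $|w|_{1+\gamma+\delta}<\infty$. By repetition, $w$ is infinitely differentiable.

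To control the derivatives, put $a_{j}=\|w^{(j)}\|_{X}/j!$ and introduce the formal series
\begin{align}
A(z)=\sum_{j\ge1}a_{j}z^{j},\qquad\frac{eA}{1-eA}=\sum_{j\ge1}c_{j}z^{j}.
\end{align}
The function $\Phi_{\Omega}$ is holomorphic on the unit ball around each $w_{h}$. By Cauchy's estimate and polarization, its $r$-linear Taylor coefficient there has norm at most $e^{r}\sup|\Phi_{\Omega}|$. The chain rule gives
\begin{align}
|\partial_{h}^{j}\Phi_{\Omega}(w_{h})|\le C\Omega^{-1-\delta}\,j!\,c_{j},
\end{align}
with $C$ independent of $j$.

Let $L$ be large and $\Omega\in\mathcal F$ with $\Omega\ge Lj$. Take the $j$th finite difference of Eq.~(\ref{eq:P2}) with step $\Omega^{-2}$. Since $|e^{i/\Omega}-1|^{j}\ge\Omega^{-j}/2$,
\begin{align*}
\Omega^{j}|\hat w(\Omega)|&\le C\Omega^{-1-\delta}j!\,c_{j}+2(2\Omega^{2})^{j}e^{-\Omega^{1+\delta}}\\
&\le C\Omega^{-1-\delta}(j!\,c_{j}+1).
\end{align*}
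For $0\le\Omega<Lj$ we simply use $\Omega^{j}|\hat w|\le C(Lj)^{j}$. Equations (\ref{eq:S}) and (\ref{eq:emb}), applied to $w^{(j)}$ with $\mu=1+\delta/2$, now give
\begin{align}
a_{j}\le C\,\frac{(Lj)^{j+2}}{j!}+CL^{-\delta/2}c_{j},\label{eq:maj}
\end{align}
where $C$ depends on neither $j$ nor $L$.

Fix $L$ so that $CL^{-\delta/2}\le1/(4e)$. The first terms in Eq.~(\ref{eq:maj}) are the coefficients of a series $Y(z)$ that converges near zero and has $Y(0)=0$. Let $A_{r}$ be the $r$th partial sum of $A$. For $z\ge0$, and as long as $eA_{r}(z)\le1/2$, Eq.~(\ref{eq:maj}) implies
\begin{align*}
A_{r}\le Y+\frac1{4e}\,\frac{eA_{r}}{1-eA_{r}}\le Y+\frac{A_{r}}2.
\end{align*}
Choose $z_{0}>0$ with $2eY(z_{0})<1/2$. By continuity from $z=0$, we obtain $A_{r}(z_{0})\le2Y(z_{0})$ for every $r$. Hence $\sup|w^{(j)}|\le Cj!\,z_{0}^{-j}$, and $w$ is analytic.

\section{Semiclassical Matrix Elements}

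Choose the window $\Pi$ so narrow that all its turning points stay a distance $ca$ inside $I$. By the usual WKB bounds in the forbidden region\cite{olver}, its eigenfunctions $\varphi_{m}$ are then $O(e^{-cN})$ outside $I$ and at its ends. The same holds after a fixed number of derivatives, or multiplication by a fixed power of $x$, including negative powers in the radial case.

Let $g$ be analytic and bounded by one within a distance $ca$ of $I$. Elsewhere let it be smooth, with each derivative bounded by a power of $a(1+|x|)$. We claim that, for $m$ in the window, any level $l$, and any fixed $r$,
\begin{align}
|g_{lm}|\le Ce^{-c|\Delta|/\omega}+Ce^{-cN}\langle E_{l}\rangle^{-r},\label{eq:decay}
\end{align}
where $\Delta=E_{l}-E_{m}$.

Put $Q=(E_{l}+E_{m})/2-V$. The product $y=\varphi_{l}\varphi_{m}$ satisfies $y''''+2(Qy)''+2(Qy')'+\Delta^{2}y=0$. Integrating by parts on $I$ gives
\begin{align}
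\Delta^{2}\int_{I}gy=-\int_{I}\big(g''''+4Qg''-2V'g'\big)y,\label{eq:hyper}
\end{align}
up to boundary terms bounded by $e^{-cN}$ times a power of $\langle E_{l}\rangle$. We apply this identity $j$ times, shrinking the complex neighborhood of $I$ by a distance $ca/j$ at each step. By Cauchy's estimates, each step multiplies the bound by at most
\begin{align*}
\frac{C}{\Delta^{2}}\Big[\frac{j^{4}}{a^{4}}+(E+|\Delta|)\frac{j^{2}}{a^{2}}\Big].
\end{align*}
This is below $1/2$ for $j=\lfloor c\min\{|\Delta|/\omega,N\}\rfloor$ with small $c$. We obtain Eq.~(\ref{eq:decay}) with a positive power of $\langle E_{l}\rangle$ in the last term. On the other hand, $\|H^{r}g\varphi_{m}\|$ is bounded by a power of $a$ for each fixed $r$, so $|g_{lm}|\le a^{C}\langle E_{l}\rangle^{-r}$. The geometric mean of the two bounds, with $r$ increased, proves the claim. Sums over distant levels converge because the number of levels below an energy $\Lambda$ is $O(\Lambda)$.

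Terms linear in $p$ reduce to multiplication operators through $\{\Gamma',p\}=i[H,\Gamma]$. Define $D_{m}=1+|E_{m}-E|/\omega$. Equations (\ref{eq:R}), (\ref{eq:small}) and (\ref{eq:decay}) then give, inside the window,
\begin{align}
|R_{lm}|\le\frac{C}{\omega}\sqrt{D_{l}D_{m}}\;e^{-2\sigma|\Delta|/\omega}\label{eq:Rlm}
\end{align}
for some fixed $\sigma>0$.

Let $\beta(\tau)$ decrease linearly from $\sigma$ to $\sigma/2$ across $J$, and set $Y_{m}=e^{\beta D_{m}}|\langle m|\chi-\varphi\rangle|$. The kernel $e^{-\sigma|\Delta|/\omega}$ has bounded row sums, since the spacings are of order $\omega$. Equations (\ref{eq:trunc}) and (\ref{eq:Rlm}) therefore imply
\begin{align*}
\frac12\frac{d}{d\tau}\sum_{m}Y_{m}^{2}\le\Big(\beta'+\frac C\omega\Big)\sum_{m}D_{m}Y_{m}^{2}+\frac C\omega\Big(\sum_{m}Y_{m}^{2}\Big)^{1/2}.
\end{align*}
The first bracket is negative for large $\omega$, which proves Eq.~(\ref{eq:loc}). No unitarity has been used, so $v$ may be complex. If $l$ lies outside the window, either $D_{m}$ or $|\Delta|/\omega$ exceeds $cN$. Equations (\ref{eq:loc}) and (\ref{eq:decay}) then give Eq.~(\ref{eq:res}).

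It remains to prove Eq.~(\ref{eq:prod}). We have $\Op(S)\varphi=A_{0}\varphi-iA_{1}\varphi'+O(|S|/N)$. In the scalar product, the terms containing $\varphi\varphi'$ are $O(|S_{1}||S_{2}|/N)$ after an integration by parts. The term containing $\varphi'^{2}$ is handled by
\begin{align*}
\int g\varphi'^{2}=\int\big[(E-V)g+g''/2\big]\varphi^{2}.
\end{align*}
What remains is $\int g\varphi^{2}$, where now $g(x)$ is the even part in $\theta$ of $S_{1}^{*}S_{2}$. Let $\bar g$ be its average over the orbit. Integrating in $\theta$, we can write
\begin{align*}
g-\bar g=\omega\partial_{\theta}(P\Gamma)=2(E-V)\Gamma'-V'\Gamma,
\end{align*}
with $\Gamma(x)$ analytic near $I$ and of size $O(|g|/a\omega^{2})$. Equation (\ref{eq:hyper}) at $\Delta=0$, applied to a primitive of $\Gamma$, shows that the expectation value of this expression is $-\frac12\int_{I}\Gamma'''\varphi^{2}$ up to exponentially small terms. It is therefore $O(|g|/N^{2})$, which proves Eq.~(\ref{eq:prod}).

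\begin{thebibliography}{99}
\bibitem{friction} R. Kosloff and T. Feldmann, Phys. Rev. E \textbf{65}, 055102 (2002).
\bibitem{ch} C.-H. Chang and T.-M. Hong, \emph{Analogy of RKKY oscillations to the heat exchange in cold atoms}, arXiv preprint (February 2012).
\bibitem{csd} J.-F. Chen, C.-P. Sun, and H. Dong, arXiv:1904.12128.
\bibitem{salamon} P. Salamon, K. H. Hoffmann, Y. Rezek, and R. Kosloff, Phys. Chem. Chem. Phys. \textbf{11}, 1027 (2009).
\bibitem{chen} X. Chen, A. Ruschhaupt, S. Schmidt, A. del Campo, D. Gu\'ery-Odelin, and J. G. Muga, Phys. Rev. Lett. \textbf{104}, 063002 (2010).
\bibitem{acconcia} T. V. Acconcia, M. V. S. Bonan\c{c}a, and S. Deffner, Phys. Rev. E \textbf{92}, 042148 (2015).
\bibitem{box} A. del Campo and M. G. Boshier, Sci. Rep. \textbf{2}, 648 (2012).
\bibitem{djd} S. Deffner, C. Jarzynski, and A. del Campo, Phys. Rev. X \textbf{4}, 021013 (2014).
\bibitem{lu} X.-J. Lu, X. Chen, J. Alonso, and J. G. Muga, arXiv:1401.1352.
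\bibitem{review} E. Torrontegui \emph{et al.}, Adv. At. Mol. Opt. Phys. \textbf{62}, 117 (2013).
\bibitem{beauchard} K. Beauchard, ESAIM Control Optim. Calc. Var. \textbf{14}, 105 (2008).
\bibitem{blp} A. Balmaseda, D. Lonigro, and J. M. P\'erez-Pardo, arXiv:2208.13475.
\bibitem{an} A. E. Allahverdyan and Th. M. Nieuwenhuizen, Phys. Rev. E \textbf{71}, 046107 (2005).
\bibitem{bk} M. V. Berry and G. Klein, J. Phys. A \textbf{17}, 1805 (1984).
\bibitem{watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944).
\bibitem{olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974).
\bibitem{jdps} C. Jarzynski, S. Deffner, A. Patra, and Y. Suba\c{s}\i, arXiv:1611.06437.
\bibitem{ew} V. Enss and R. Weder, J. Math. Phys. \textbf{36}, 3902 (1995).
\bibitem{hr} J. K. Hale and G. Raugel, J. Math. Pures Appl. \textbf{82}, 1075 (2003).
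\bibitem{ll} C. Laurent and C. Loyola, arXiv:2407.02866.
\end{thebibliography}

\end{document}
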